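\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,bm,epigraph}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vl}{\bm{\ell}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\Claim}{\medskip\noindent\textsc{Claim:} }

\begin{document}

\title{Between Harsanyi and Rawls:\\ \Large Separability and endogenous ethical regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Triage guidelines add up benefits in a crisis and put the worst-off first at other times. We show that regimes of this kind, selected by the level of welfare itself, follow from classical axioms. We characterize all continuous, weakly Paretian social orderings in which unaffected agents never reverse a strict comparison, provided that three agents matter at each welfare level. No symmetry, convexity, or invariance is assumed. Up to duality, a closed set of welfare levels is Rawlsian, and each gap in that set is governed by its own additive criterion. Debreu's additive criteria are the case in which the set is empty. The same orderings are exactly those that extend to lotteries while respecting statewise dominance and ex ante indifference, and the extension is unique. This gives a version of Harsanyi's theorem that assumes neither expected utility nor the strong Pareto principle. Anonymity, convexity, and increasing inequality aversion leave at most one threshold, with an additive criterion below it and maximin above it.
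\end{abstract}

\section{Introduction}

\setlength{\epigraphwidth}{.7\textwidth}
\epigraph{Utilitarianism does not take seriously the distinction between persons.}{\textit{A Theory of Justice}\\ \citet{rawls}}

A physician who must choose between two patients does not usually ask about a third patient whom the choice will not affect. A utilitarian agrees that the third patient is irrelevant. A Rawlsian agrees in a weaker sense: under maximin, a badly-off bystander can make the choice a matter of indifference, but cannot reverse it. We call this shared property \emph{separability}, and we ask which welfare criteria have it.

The classical answer covers only the utilitarian side. The additive representations of \citet{fleming}, \citet{debreu}, and \citet{gorman} require that bystanders never even turn a strict preference into indifference. The aggregation theorem of \citet{harsanyi} assumes expected utility. These hypotheses exclude maximin from the outset, along with every criterion that is Rawlsian some of the time.

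Such criteria are the ones that medical practice calls for. \citet{emy} observe that standards of care favor the sickest in normal times and turn utilitarian in emergencies. They propose \emph{Fan} social welfare functions, in which the method of aggregation depends on the welfare level that it produces. Earlier, \citet{roemer} modeled triage with exogenous thresholds for individual utilities. This work raises two basic questions. Can a criterion change regime and still meet the consistency requirements that utilitarianism and maximin both meet? If so, what may the regime depend on?

\begin{example}\label{ex:cap}
Fix a threshold $\tau>0$, and evaluate the utilities $\vx=(x_1,\dots,x_n)$ by
\begin{equation}\label{eq:cap}
W(\vx)=\begin{cases}
\frac1n\sum_i\min\{x_i,\tau\} & \text{if } \min_i x_i<\tau,\\
\min_i x_i & \text{otherwise.}
\end{cases}
\end{equation}
This function is continuous, weakly Paretian, and separable. The first line applies exactly when $W(\vx)<\tau$. So the planner minimizes the total shortfall from $\tau$ when welfare is low, and is Rawlsian when welfare is high.
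\end{example}

Our main result, Theorem~\ref{thm:main}, says that every separable criterion is assembled in this way. We assume continuity, the weak Pareto principle, and that at least three agents matter at each welfare level. Then, up to a duality that exchanges min and max, there is a closed set of \emph{Rawlsian levels}. Society reaches such a level if and only if each agent reaches a personal floor. The other levels form intervals, which we call \emph{tiers}, and within each tier the criterion is a sum of transformed utilities. The rules for joining the tiers are explicit, and every criterion built according to them is continuous, weakly Paretian, and separable.

The axioms do not mention regimes. That regimes are selected by aggregate welfare, which is the starting point of \citet{emy}, is here a conclusion. The theorem also produces an asymmetry between good and bad times. Every tier except one at the very bottom rests on floors, and transformed utilities tend to $-\infty$ at those floors. A regime of linear trade-offs can therefore lie below a Rawlsian regime, as in a crisis standard of care, but never above one.

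Our second main result, Theorem~\ref{thm:risk}, concerns risk. Suppose that society prefers a lottery that is better in every state, and is indifferent between lotteries that give each agent the same distribution of utility. We show that these two principles admit exactly the same criteria, and that they determine the ranking of lotteries. The worst possible outcome selects the regime. In a tier, society then maximizes an expected sum, as in Harsanyi's theorem. At a Rawlsian level it disregards probabilities, as Rawls recommends.

The closest earlier work is \citet{segalsobel}, who study the same no-reversal condition under the name of partial separability.\footnote{The distinction between weak and strict forms of separability is older; see \citet{bpr}.} For symmetric orderings, and with further restrictions on indifference sets, they characterize min, max, sum, and certain combinations of these. We need neither symmetry nor restrictions on the shape of indifference sets. \citet{fodor} describe the continuous symmetric nonstrict means that are bisymmetric, or decomposable across population sizes. The symmetric versions of our functional forms are already among their solutions, and the underlying construction is the ordinal sum of semigroup theory \citep{mostert}. Our contribution is to derive the structure, in its general asymmetric form, from separability in one fixed population. \citet{deschamps} reach a choice between utilitarianism and leximin by another route, using anonymity and cardinal invariance without continuity.

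Several authors have weakened Harsanyi's expected utility assumptions. \citet{fleurbaey09} retains them only for individuals. \citet{monginpivato} dispense with them, but assume strict monotonicity and so obtain an additive criterion; see also \citet{lrw}. \citet{mmt} derive an impartial social ranking from a given individual ranking of lotteries. In Theorem~\ref{thm:risk}, neither impartiality nor any attitude to risk is given in advance.

The main difficulty is to locate the profiles at which a gain to one agent stops counting. Our tool is the moving-knife procedure for cutting a cake \citep{dubins}. We use it to divide one agent's gain among all the others, so that the weak Pareto principle applies. It follows that a gain can stop counting only at a level whose entire indifference surface is the boundary of a box.

\section{Motivation: triage and a coin toss}\label{sec:motivation}

Consider a three-patient version of the ventilator problem in \citet{emy}. Utilities are survival probabilities. Without treatment, patients 1 and 2 survive with probabilities $0.4$ and $0.5$. A single ventilator doubles the probability of whichever of them receives it. Patient 3 cannot use it, and survives with probability $z$. The leading Fan criterion in that paper is $\bar x/(1+\bar x-x_{\min})$, where $\bar x$ is mean utility. Its values are as follows.
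\[
\begin{array}{l|cc}
 & z=0.2 & z=0.8\\ \hline
\text{Treat patient 1: } (0.8,\,0.5,\,z) & 0.385 & 0.583\\
\text{Treat patient 2: } (0.4,\,1,\,z) & 0.400 & 0.550
\end{array}
\]
The condition of patient 3 reverses the decision.

Now suppose that the two values of $z$ are equally likely. One plan treats patient 2 when $z$ is low and patient 1 when $z$ is high. A second plan does the opposite. The first plan is strictly better in both states. Yet each patient faces the same distribution of utility under the two plans. The planner must give up either statewise dominance or deference to the patients' unanimous indifference.\footnote{Both courses have been defended. \citet{diamond} questions statewise reasoning, and \citet{fleurbaey10} restricts the ex ante Pareto principle. We ask what is available to a planner who keeps both.}

Compare criterion \eqref{eq:cap} with $\tau=0.4$. When $z=0.8$ it treats the sicker patient, and when $z=0.2$ it is indifferent. There is no reversal. But if the untreated survival probabilities of patients 1 and 2 fall to $0.1$ and $0.2$, it strictly prefers to treat patient 2. So it does move from treating the sickest to treating the likeliest survivor as the patients deteriorate. Our results identify all the criteria that avoid the coin-toss problem.

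\section{The Model}

There is a set $N=\{1,\dots,n\}$ of agents, with $n\ge3$. A \df{profile} is a vector of utilities in $X=\R^n_{++}$. An \df{ordering} $\succeq$ is a complete and transitive relation on $X$.

\subsection{Preliminary definitions and notation}

We write $\vx\ge\vy$ if $x_i\ge y_i$ for all $i$, and $\vx\gg\vy$ if all these inequalities are strict. The coordinatewise minimum is $\vx\wedge\vy$. The vector of ones is $\one$, and $\one_B$ is the indicator of $B\subseteq N$. The profile $(\vx_A,\vz)$ gives $\vx_A$ to the group $A$ and $\vz$ to everyone else.

The \df{dual} of $\succeq$ ranks $\vx$ weakly above $\vy$ when $(1/y_1,\dots,1/y_n)\succeq(1/x_1,\dots,1/x_n)$. The dual of maximin is maximax.

Agent $i$ \df{matters at level} $c>0$ if there are profiles $\vx,\vy$ that differ only in coordinate $i$ and satisfy $\vx\succ c\one\succ\vy$.

\subsection{Axioms}

The main results use four axioms, each of which is preserved by duality.
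\begin{enumerate}
\item \textit{Monotonicity:} If $\vx\ge\vy$ then $\vx\succeq\vy$, and if $\vx\gg\vy$ then $\vx\succ\vy$.
\item \textit{Strong continuity:} All weak upper and lower contour sets are closed in $X$.
\item \textit{Separability:} For each pair $A=\{i,j\}$, if $(\vx_A,\vz)\succ(\vy_A,\vz)$ for some $\vz$, then $(\vx_A,\vz')\succeq(\vy_A,\vz')$ for all $\vz'$.
\item \textit{Plurality:} At least three agents matter at each level.
\end{enumerate}
Separability is imposed only on pairs. The criteria that we obtain satisfy it for all groups. Plurality is the counterpart of Debreu's requirement of three essential coordinates.

The applications use five more axioms. All but the first are taken from \citet{emy}.
\begin{enumerate}\setcounter{enumi}{4}
\item \textit{Anonymity:} Each profile is indifferent to all its permutations.
\item \textit{Convexity:} Each set $\{\vx:\vx\succ c\one\}$ is convex.
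\item \textit{Increasing inequality aversion:} If $\vx\succ c\one$ and $0<\la<1$, then $\la\vx\succ\la c\one$.
\item \textit{Decreasing inequality aversion:} The same implication holds for $\la>1$.
\item \textit{Mixing invariance:} If $\vx\sim c\one$ and $0<\theta<1$, then $\theta\vx+(1-\theta)c\one\sim c\one$.
\end{enumerate}

\subsection{The ``tiered'' social welfare function}

Let $C$ be a relatively closed, possibly empty, subset of $(0,\infty)$. The connected components $T=(a,b)$ of $(0,\infty)\setminus C$ are the \df{tiers}. Thus $a\in C\cup\{0\}$ and $b\in C\cup\{\infty\}$.

A \df{tier system} $\cT$ consists of such a set $C$, a vector of \df{floors} $\vl(c)\in\R^n_+$ for each $c\in C\cup\{0\}$, and functions $u_i^T:(\ell_i(a),\infty)\to\R$ for each tier $T=(a,b)$ and agent $i$. These must satisfy three conditions.
\begin{enumerate}
\item[(T1)] The map $\vl$ is continuous and nondecreasing, and $\max_i\ell_i(c)=c$. If $c<c'$ and $\ell_i(c)>0$, then $\ell_i(c)<\ell_i(c')$.
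\item[(T2)] Each $u_i^T$ is continuous and nondecreasing. If $\ell_i(a)>0$, then $u_i^T(t)\to-\infty$ as $t\downarrow\ell_i(a)$.
\item[(T3)] If $b<\infty$, each $u_i^T$ is strictly increasing up to $\ell_i(b)$ and constant from there on. If $b=\infty$, at least one $u_i^T$ is strictly increasing.
\end{enumerate}
A floor of zero imposes no constraint. Write $U^T(\vx)=\sum_iu_i^T(x_i)$. Each level $v>0$ has a test, and the set of profiles that pass it is
\[
K(v)=\begin{cases}
\{\vx\in X:\vx\ge\vl(v)\} & \text{if } v\in C,\\
\{\vx\in X:\vx\gg\vl(a),\ U^T(\vx)\ge U^T(v\one)\} & \text{if } v\in T=(a,b).
\end{cases}
\]
The \df{tiered social welfare function} of $\cT$ is
\[
W_\cT(\vx)=\max\{v:\vx\in K(v)\}.
\]
An ordering is \df{tiered} if some $W_\cT$ represents it. Like a Fan function, $W_\cT$ is self-referential: the welfare level $v$ selects the test that certifies $v$.

\subsection{Examples}

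If $C$ is empty, the ordering is represented by $\sum_iu_i(x_i)$. If $C=(0,\infty)$ and $\vl(c)=c\one$, it is maximin. Example~\ref{ex:cap} has $C=[\tau,\infty)$, $\vl(c)=c\one$, and $u_i(t)=\min\{t,\tau\}$.

For an asymmetric example, let $n=3$, $C=\{1\}$, and $\vl(1)=(1,\frac12,\frac12)$. Use $u_i(t)=\pi_i\min\{t,\ell_i(1)\}$ with $\pi_i>0$ in the lower tier, and $u_i(t)=\log(t-\ell_i(1))$ in the upper tier. Society minimizes a weighted sum of unmet needs. Once all needs are met, it maximizes the Nash product of the surpluses.

Every closed set $C$ can occur, including a Cantor set. Take $\vl(c)=c\one$ and $u_i^T(t)=\log(\min\{t,b\}-a)$.

\subsection{Main Results}

\subsubsection{Separable orderings}

\begin{theorem}\label{thm:main}
Let $\succeq$ satisfy plurality. Then $\succeq$ satisfies monotonicity, strong continuity, and separability if and only if $\succeq$ or its dual is tiered. If $\succeq$ satisfies these axioms and convexity, then $\succeq$ itself is tiered.
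\end{theorem}

The next result shows that (T1)--(T3) are the only restrictions on the parameters.

\begin{theorem}\label{thm:welldef}
For every tier system $\cT$, the function $W_\cT$ is well defined and continuous, and $W_\cT(c\one)=c$. The ordering that it represents satisfies monotonicity, and satisfies separability for every group $A\subseteq N$.
\end{theorem}

\subsubsection{Lotteries}

A \df{lottery} is a finitely supported distribution on $X$ with rational probabilities. Any two lotteries can be written as lists $L=(\vx^1,\dots,\vx^m)$ and $L'=(\vy^1,\dots,\vy^m)$ of equally likely profiles. A \df{coherent extension} of $\succeq$ is a reflexive and transitive relation $\succeq^*$ on lotteries that has the following properties for all such lists.
\begin{enumerate}
\item \textit{Statewise dominance:} If $\vx^r\succeq\vy^r$ for all $r$, then $L\succeq^*L'$. If $\vx^r\succ\vy^r$ for all $r$, then $L\succ^*L'$.
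\item \textit{Ex ante indifference:} If each agent has the same distribution of utility under $L$ and $L'$, then $L\sim^*L'$.
\end{enumerate}
The second property follows from Pareto indifference whenever each agent cares only about her own distribution of utility, whatever her attitude to risk. We do not assume that $\succeq^*$ is complete or continuous, or that it satisfies independence.

Given a tier system and a lottery $L$, let $w(L)=\min_rW_\cT(\vx^r)$. If $w(L)\in C$, put $W^*(L)=w(L)$. If $w(L)$ lies in a tier $T$, let $W^*(L)$ be the level $v\in T$ that solves
\begin{equation}\label{eq:risk}
U^T(v\one)=\frac1m\sum_{r=1}^m\sum_{i=1}^nu_i^T(x_i^r).
\end{equation}

\begin{theorem}\label{thm:risk}
Let $\succeq$ satisfy monotonicity, strong continuity, and plurality. Then $\succeq$ has a coherent extension if and only if $\succeq$ or its dual is tiered. The extension is unique. If $W_\cT$ represents $\succeq$, then $W^*$ represents the extension.
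\end{theorem}

\subsection{Remarks}

\begin{description}
\item[Plurality.] It is not enough that three agents matter at some level. Consider the function equal to $(x_1-1)x_2x_3$ for $x_1\ge1$ and to $(x_1-1)/(x_2x_3)$ for $x_1<1$. Its ordering satisfies the first three axioms. Agent 2 matters above and below level $1$, but not at level $1$. In a tiered ordering, an agent who matters at one level matters at all higher levels. So neither this ordering nor its dual is tiered.

\item[Domain.] We use positive utilities so that duality is available. A monotone and strongly continuous ordering of $\R^n_+$ is determined by its restriction to $X$. The discontinuous decreasing fans of \citet{emy} lie outside our analysis.

\item[Other interpretations.] The coordinates may be states of nature or dates. With states, separability is a weak form of the sure-thing principle, and Theorem~\ref{thm:main} describes how state-dependent expected utility can be combined with worst-case reasoning.
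\end{description}

\section{Application: Crisis standards of care}\label{sec:application}

Call an ordering \df{standard} if it satisfies monotonicity, strong continuity, separability, anonymity, and convexity. Plurality then holds automatically.

\begin{lemma}\label{lem:standard}
An ordering is standard if and only if it is represented by a tier system with $\vl(c)=c\one$ in which, for each tier $T$, all agents have the same concave function $u^T$.
\end{lemma}

The axiom that \citet{emy} propose for triage now forces the shape of Example~\ref{ex:cap}.

\begin{proposition}\label{prop:inc}
An ordering is standard and satisfies increasing inequality aversion if and only if, for some $\tau\in[0,\infty]$, it is represented by
\[
W(\vx)=\begin{cases}
u^{-1}\bigl(\frac1n\sum_iu(\min\{x_i,\tau\})\bigr) & \text{if }\min_ix_i<\tau,\\
\min_ix_i & \text{otherwise.}
\end{cases}
\]
Here $u$ is continuous, concave, and strictly increasing on $(0,\tau]\cap\R$, and $u(t)$ is a concave function of $u(\la t)$ for each $\la\in(0,1)$.
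\end{proposition}

For smooth $u$, the last condition says that $-tu''(t)/u'(t)$ is nondecreasing on $(0,\tau)$. There is at most one change of regime. The threshold for aggregate welfare is also a threshold for individual utilities, since $W(\vx)<\tau$ exactly when some $x_i<\tau$. In this respect the population-level view of \citet{emy} and the individual-level view of \citet{roemer} coincide.

Fan functions satisfy mixing invariance. This is the axiom that prevents them from being separable while changing regime.

\begin{proposition}\label{prop:mix}
The only standard orderings that satisfy mixing invariance are utilitarianism, $\frac1n\sum_ix_i$, and maximin.
\end{proposition}

Hence every other anonymous increasing Fan ordering faces the coin-toss problem of Section~\ref{sec:motivation}. None of the criteria in Proposition~\ref{prop:inc} does. The price is that they never strictly reverse the priority of two given patients because of the condition of others.

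\section{Additional applications}

\subsection{Income distribution}

In Lemma~\ref{lem:standard}, each $c\in C$ acts as a sufficiency threshold. While anyone is below $c$, gains above $c$ do not count. Existing axiomatic accounts of such thresholds typically involve a discontinuity at the threshold \citep{bossert,chambersye,nakada}. Here thresholds appear in continuous orderings, and they are the only possible departure from additivity. If concern for inequality falls as incomes rise, there is again at most one change of regime.

\begin{proposition}\label{prop:dec}
An ordering is standard and satisfies decreasing inequality aversion if and only if, for some $\tau\in[0,\infty]$, it is represented by
\[
W(\vx)=\begin{cases}
\min_ix_i & \text{if }\min_ix_i\le\tau,\\
u^{-1}\bigl(\frac1n\sum_iu(x_i)\bigr) & \text{otherwise.}
\end{cases}
\]
Here $u$ is concave and strictly increasing on $(\tau,\infty)$, it tends to $-\infty$ at $\tau$ if $0<\tau<\infty$, and $u(t)$ is a concave function of $u(\la t)$ for each $\la>1$.
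\end{proposition}

The Stone--Geary function $u(t)=\log(t-\tau)$ is an example, with $\tau$ a subsistence income.

\subsection{Finite data}

Tiered orderings and their duals are also the orderings whose strict preferences can never refute additivity.

\begin{proposition}\label{prop:finite}
Let $\succeq$ satisfy monotonicity, strong continuity, and plurality. Then $\succeq$ or its dual is tiered if and only if, for each finite $D\subseteq X$, there are continuous and strictly increasing functions $g_i$ such that $\vx\succ\vy$ implies $\sum_ig_i(x_i)>\sum_ig_i(y_i)$ for all $\vx,\vy\in D$.
\end{proposition}

\section{Proofs}

We begin with Theorem~\ref{thm:welldef}, and then prove Theorems~\ref{thm:main} and~\ref{thm:risk}. The applications come last.

\subsection{Proof of Theorem~\ref{thm:welldef}}

Write $W$ for $W_\cT$. Fix a tier $T=(a,b)$. By (T1)--(T3), the map $v\mapsto U^T(v\one)$ is continuous and strictly increasing on $T$. (If $b<\infty$, use an agent with $\ell_i(b)=b$.) If $a>0$, it tends to $-\infty$ as $v\downarrow a$. If $b<\infty$, it tends to $\max U^T$ as $v\uparrow b$, and this maximum is attained exactly at the profiles $\vx\ge\vl(b)$. Also, each profile lies between two constant profiles. So if $\vx\gg\vl(a)$, and either $b=\infty$ or $\vx\not\ge\vl(b)$, then $U^T(\vx)=U^T(v\one)$ for exactly one $v\in T$.

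Given $\vx$, let $r$ be the largest $c\in C\cup\{0\}$ with $\vx\ge\vl(c)$. It exists by (T1). If $\vx\not\gg\vl(r)$, then $r>0$, and $\vx$ passes test $r$ and no higher test. So $W(\vx)=r$. If $\vx\gg\vl(r)$, continuity of $\vl$ implies that $r$ is not a limit of $C$ from above. Then $r$ is the left endpoint of a tier $T$, and $W(\vx)$ is the unique $v\in T$ with $U^T(\vx)=U^T(v\one)$. Thus $W$ is well defined, and $W(c\one)=c$.

This description and (T1) give, for $c\in C\cup\{0\}$,
\begin{equation}\label{eq:floors}
W(\vx)\ge c\iff\vx\ge\vl(c),\qquad W(\vx)>c\iff\vx\gg\vl(c).
\end{equation}
For $v\in T=(a,b)$ and $\vx\gg\vl(a)$, they give
\begin{equation}\label{eq:sign}
\operatorname{sign}\bigl(W(\vx)-v\bigr)=\operatorname{sign}\bigl(U^T(\vx)-U^T(v\one)\bigr).
\end{equation}
So $\{W>v\}$ is open and $\{W\ge v\}=K(v)$ for every $v$. The set $K(v)$ is closed in $X$, because $U^T$ tends to $-\infty$ at positive floors. Hence $W$ is continuous. It is nondecreasing because each $K(v)$ is closed upward.

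Let $\vy\gg\vx$. If $W(\vx)\in C$, then $W(\vy)>W(\vx)$ by \eqref{eq:floors}. If $W(\vx)\in T$, then either $b=\infty$ or some $x_i<\ell_i(b)$. In both cases (T3) gives $U^T(\vy)>U^T(\vx)$, so again $W(\vy)>W(\vx)$. This proves monotonicity. Separability follows from the next two lemmas.

\begin{lemma}\label{lem:exist}
The function $W^*$ is well defined and represents a coherent extension.
\end{lemma}

\begin{proof}
Suppose $w(L)\in T=(a,b)$. All entries of $L$ satisfy $\vx^r\gg\vl(a)$. Each $U^T(\vx^r)$ lies in the open interval $\{U^T(v\one):v\in T\}$ or is its right endpoint, and at least one lies in the interval. So \eqref{eq:risk} has a unique solution.

Call the tiers and the points of $C$ \emph{cells}. Then $W^*(L)$ lies in the cell of $w(L)$. By \eqref{eq:floors}, this cell depends only on each agent's lowest utility in $L$. The right side of \eqref{eq:risk} depends only on the agents' distributions. This gives ex ante indifference.

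Suppose $\vx^r\succeq\vy^r$ for all $r$. Then $w(L)\ge w(L')$. If these two levels lie in different cells, then $W^*(L)>W^*(L')$. If they are the same point of $C$, then $W^*(L)=W^*(L')$, and the preferences cannot all be strict. If they lie in the same tier, \eqref{eq:sign} and (T3) give $U^T(\vx^r)\ge U^T(\vy^r)$ for all $r$. When all the preferences are strict, this inequality is strict for an $r$ that attains $w(L')$. This gives statewise dominance.
\end{proof}

\begin{lemma}\label{lem:coin}
An ordering with a coherent extension satisfies separability for every group $A$.
\end{lemma}

\begin{proof}
Suppose $(\vx_A,\vz)\succ(\vy_A,\vz)$ and $(\vy_A,\vz')\succ(\vx_A,\vz')$. An even chance of the two better profiles is strictly preferred to an even chance of the two worse ones. But each agent has the same distribution under the two lotteries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

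\subsubsection{Sufficiency}

Assume the four axioms. By monotonicity and strong continuity, each $\vx$ is indifferent to a unique constant profile $W(\vx)\one$, and $W$ is a continuous representation of $\succeq$. The set $\{W\ge c\}$ is the closure of $\{W>c\}$ in $X$.

Call $c>0$ a \df{Rawlsian level} if $\{W>c\}=\{\vx:\vx\gg\vl(c)\}$ for some $\vl(c)\in\R^n_+$. Then $\{W\ge c\}=\{\vx:\vx\ge\vl(c)\}$. By plurality, at least three of these floors are positive. Dually, call $c$ a \df{maximax level} if $\{W<c\}=\{\vx:\vx\ll\mathbf h\}$ for some $\mathbf h\in(0,\infty]^n$. Then $\{W\le c\}=\{\vx:\vx\le\mathbf h\}$, and at least three of the ceilings $h_i$ are finite.

A \df{step} $\alpha=(i;p,q)$ raises the utility of agent $i$ from $p$ to $q>p$. When a step of agent $i$ is under discussion, $(t,\vz)$ is the profile that gives $t$ to $i$ and $\vz$ to the others. The step \df{counts at} $\vz$ if $W(q,\vz)>W(p,\vz)$. Let $E(\alpha)$ be the open set of such $\vz$, and let $S_j(\alpha)$ be its projection on coordinate $j\ne i$.

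\begin{lemma}\label{lem:knife}
Let $\alpha=(i;p,q)$, let $B\subseteq N\setminus\{i\}$ be nonempty, and suppose that $z_j\in S_j(\alpha)$ for all $j\in B$. Then, for some $\ep>0$,
\[
W(q,\vz)\ge W(p+\ep,\vz+\ep\one_B).
\]
Consequently, $E(\alpha)=\prod_{j\ne i}S_j(\alpha)$.
\end{lemma}

\begin{proof}
For each $j\in B$, choose $\vz^j\in E(\alpha)$ with $z^j_j=z_j$, and let
\[
f_j(t)=\frac{W(t,\vz^j)-W(p,\vz^j)}{W(q,\vz^j)-W(p,\vz^j)},\qquad t\in[p,q].
\]
Each $f_j$ is continuous and nondecreasing, and runs from $0$ to $1$. We divide $[p,q]$ with a moving knife. Let $m=|B|$ and $t_0=p$. For $r=1,\dots,m$, let $t_r$ be the first point at which $f_j$ reaches $r/m$ for some $j\in B\setminus\{j_1,\dots,j_{r-1}\}$, and let $j_r$ be such an agent. Then
\[
f_{j_r}(t_{r-1})\le\frac{r-1}m<\frac rm=f_{j_r}(t_r).
\]
By continuity, there is $\ep>0$ such that, for every $r$,
\[
W(t_r,\vz^{j_r})>W\bigl(t_{r-1}+\ep,\ \vz^{j_r}+\ep\one_{\{j_r\}}\bigr).
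\]
By separability, moving the pair $(i,j_r)$ from $(t_r,z_{j_r})$ to $(t_{r-1}+\ep,z_{j_r}+\ep)$ never raises welfare, whatever the other agents receive.

Start at $(q,\vz)$. For $r=m,m-1,\dots,1$, lower agent $i$ to $t_r$ and then make this move. Welfare never rises, and we end at $(p+\ep,\vz+\ep\one_B)$. This proves the inequality. When $B=N\setminus\{i\}$, monotonicity then gives $W(q,\vz)>W(p,\vz)$, which proves the last statement.
\end{proof}

Each connected component of $E(\alpha)$ is therefore a box $P=\prod_{j\ne i}(\mu_j,\nu_j)$, where $(\mu_j,\nu_j)$ is a component of $S_j(\alpha)$ and $0\le\mu_j<\nu_j\le\infty$. If $\mu_j>0$, we say that agent $j$ has a \df{lower wall}, namely
\[
\{\vx\in X:\ p\le x_i\le q,\ \ x_j=\mu_j,\ \ \mu_k\le x_k\le\nu_k\text{ for }k\ne i,j\}.
\]
If $\nu_j<\infty$, then $j$ has an \df{upper wall}, defined with $x_j=\nu_j$.

\begin{lemma}\label{lem:wall}
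Let $P$ be a component of $E(\alpha)$.
\begin{enumerate}
\item[(a)] $W$ is constant on each wall. Walls of different agents have the same value. If one agent has a lower wall, no other agent has an upper wall.
\item[(b)] Suppose that $j$ has a lower wall of value $c$. Then $W(q,\vz)\le c$ whenever $z_j\le\mu_j$. For $\vz\in P$, we have $W(p,\vz)\ge c$, and $W(t,\vz)>c$ for all $t>p$.
\item[(c)] Suppose that $\vz\in P$ and that $\alpha$ does not count at $\vz'$. Then either $P$ has a lower wall whose value $c$ satisfies $W(q,\vz')\le c\le W(p,\vz)$, or $P$ has an upper wall whose value $c$ satisfies $W(q,\vz)\le c\le W(p,\vz')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By duality, it suffices to prove constancy on a lower wall, say of agent $j$. Since $\mu_j\notin S_j(\alpha)$, welfare does not depend on $x_i\in[p,q]$ when $x_j=\mu_j$. Denote it by $g(\vy)$, where $\vy$ lists the remaining coordinates. Let $Q=\prod_{k\ne i,j}(\mu_k,\nu_k)$. Lemma~\ref{lem:knife}, with $B=N\setminus\{i,j\}$, shows that each $\vy\in Q$ has an $\ep>0$ with $g(\vy+\ep\one)\le g(\vy)$.

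Take $\vy\le\vy'$ in $Q$. The function $g$ is continuous and nondecreasing along the segment from $\vy$ to $\vy'$. Apply the preceding observation at the last point of the segment where $g$ equals $g(\vy)$. It shows that this point is $\vy'$. Any two points of $Q$ have a common upper bound in $Q$, so $g$ is constant on $Q$. By continuity, $W$ is constant on the wall.

Walls of different agents intersect, so their values agree. Finally, suppose that $j$ has a lower wall and $k\ne j$ has an upper wall. Take $\vz\ll\vz'$ in $P$. Lower coordinate $j$ of $(p,\vz)$ to $\mu_j$, and raise coordinate $k$ of $(q,\vz')$ to $\nu_k$. The resulting profiles have equal welfare, but the second is larger in every coordinate. This contradicts monotonicity.

(b) By (a), $\nu_k=\infty$ for $k\ne i,j$. So if $z_j\le\mu_j$, then $(q,\vz)$ lies weakly below a point of the wall. If $\vz\in P$, then $(p,\vz)$ lies weakly above a point of the wall. For $t>p$, the profile $(t,\vz)$ exceeds a point of the wall in every coordinate.

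(c) Since $\vz'\notin P$, some $j$ has $z'_j\le\mu_j$ or $z'_j\ge\nu_j$. Apply (b) or its dual.
\end{proof}

A wall is a flat piece of an indifference surface. The next lemma shows that one such piece determines the shape of the whole surface.

\begin{lemma}\label{lem:box}
The value of a lower wall is a Rawlsian level. The value of an upper wall is a maximax level.
\end{lemma}

\begin{proof}
The second statement is the dual of the first. Let $P$ be a component of $E(\alpha)$, with $\alpha=(i;p,q)$, in which agent $j$ has a lower wall of value $c$.

We first show that a second agent has a lower wall. Suppose not. By Lemma~\ref{lem:wall}(a), $(\mu_k,\nu_k)=(0,\infty)$ for all $k\ne i,j$. So $W(\vx)=c$ whenever $x_i=p$ and $x_j=\mu_j$. By plurality, some $k\ne i,j$ matters at $c$. Thus there are a step $(k;s,t)$ and a vector $\vz$ with $W(s,\vz)<c<W(t,\vz)$. Take $\vz'$ with $z'_i=p$ and $z'_j=\mu_j$. Then $W(s,\vz')=W(t,\vz')=c$, so this step does not count at $\vz'$. Lemma~\ref{lem:wall}(c) gives $c\le W(s,\vz)$ or $W(t,\vz)\le c$, a contradiction.

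So two agents, say $j$ and $k$, have lower walls. By Lemma~\ref{lem:wall}(a), there is no upper wall, and every wall has value $c$. Lemma~\ref{lem:wall}(b) now gives
\begin{equation}\label{eq:slice}
W(t,\vz)>c\iff\vz\gg\bm\mu,\qquad\text{for all }t\in(p,q].
\end{equation}
We have proved \eqref{eq:slice} for every step and every component that has a lower wall of value $c$. We next apply it to a step of agent $j$.

Fix $M>\mu_j$ and let $\beta=(j;\mu_j,M)$. Choose utilities $\vy$ for the agents other than $j$, with $y_i=q$ and $y_l>\mu_l$ for $l\ne i,j$. Obtain $\vy'$ from $\vy$ by lowering coordinate $k$ to $\mu_k$. Writing $j$'s utility first, we have
\[
W(M,\vy)>c=W(\mu_j,\vy)=W(\mu_j,\vy')=W(M,\vy').
\]
The inequality is \eqref{eq:slice}, and the last three profiles lie on walls of $P$. So $\beta$ counts at $\vy$ but not at $\vy'$. In Lemma~\ref{lem:wall}(c), the second alternative would require $W(M,\vy)\le c$. Hence the component of $E(\beta)$ that contains $\vy$ has a lower wall of value $c$.

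By \eqref{eq:slice} for $\beta$, there is a nonnegative vector $\bm\mu'$ such that
\begin{equation}\label{eq:slice2}
W(\vx)>c\iff\vx_{-j}\gg\bm\mu'
\end{equation}
whenever $\mu_j<x_j\le M$. These ranges of $x_j$ overlap, so $\bm\mu'$ does not depend on $M$. Thus \eqref{eq:slice2} holds for all $x_j>\mu_j$. Comparing $\vy$ with $\vy'$ shows that $\mu'_k\ge\mu_k$.

Now let $\vx$ be any profile with $W(\vx)>c$. Raising $x_j$ above $\mu_j$, if necessary, preserves this inequality. So \eqref{eq:slice2} gives $x_k>\mu_k$. Exchanging the roles of $j$ and $k$, we also get $x_j>\mu_j$. Therefore $\{W>c\}=\{\vx:x_j>\mu_j,\ \vx_{-j}\gg\bm\mu'\}$.
\end{proof}

\begin{lemma}\label{lem:oneside}
The set of Rawlsian levels and the set of maximax levels are closed in $(0,\infty)$. At least one of them is empty.
\end{lemma}

\begin{proof}
A level $c$ is Rawlsian if and only if $\{W>c\}$ is closed under $\wedge$. For the less obvious direction, let $\ell_i$ be the infimum of $x_i$ over this open set. Each point of the set is $\gg\vl$, and each $\vx\gg\vl$ lies above the minimum of $n$ points of the set.

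So if $c$ is not Rawlsian, there are $\vx,\vy$ with $W(\vx\wedge\vy)\le c<\min\{W(\vx),W(\vy)\}$. Scaling both profiles down slightly makes both inequalities strict, and they then hold for all levels near $c$. Thus the Rawlsian levels form a closed set. By duality, so do the maximax levels.

Suppose that $c$ is Rawlsian with floors $\vl$, and that $c'$ is maximax with ceilings $\mathbf h$. Label the agents so that $\ell_1>0$. Let $O$ be the nonempty open box on which $x_1<\min\{\ell_1,h_1\}$ and, for each $j\ne1$, $x_j$ exceeds $\ell_j$ and also exceeds $h_j$ if $h_j$ is finite. Then $c'<W<c$ on $O$. In particular, every maximax level lies below every Rawlsian level. By closedness, we may take $c$ to be the least Rawlsian level and $c'$ the greatest maximax level.

Take $\vx\ll\vy$ in $O$, and move from $\vx$ to $\vy$ one coordinate at a time. Some step $\alpha=(i;p,q)$ counts at some $\vz$, with $(p,\vz)$ and $(q,\vz)$ in $O$. There is no Rawlsian level at or below $W(p,\vz)$, and no maximax level at or above $W(q,\vz)$. By Lemmas~\ref{lem:wall}(c) and~\ref{lem:box}, $\alpha$ counts everywhere.

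If $i\ne1$, however, replacing $z_1$ by $\ell_1$ makes welfare equal to $c$ at both ends of the step. If $i=1$, take $\vz'\le\mathbf h_{-1}$ with equality in one finite coordinate. Then welfare equals $c'$ at both ends. Either case is a contradiction.
\end{proof}

Passing to the dual if necessary, we assume from now on that there is no maximax level, and we show that $\succeq$ is tiered. Under convexity there is no need to pass to the dual. Indeed, suppose that a maximax level has finite ceilings $h_1$ and $h_2$. For small $\delta$, the profiles $(\frac32h_1,\delta,\dots,\delta)$ and $(\delta,\frac32h_2,\delta,\dots,\delta)$ are strictly above that level, while their midpoint is not.

Let $C$ be the set of Rawlsian levels, and let $\vl(0)=\mathbf 0$. Fix a tier $T=(a,b)$, and put
\[
Y=\{W>a\}=\prod_i(\ell_i(a),\infty),\qquad V=\min\{W,b\}\text{ on }Y.
\]

\Claim If a step raises $V$ somewhere in $Y$, then it raises $V$ everywhere in $Y$.

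Let $\alpha=(i;p,q)$ satisfy $V(p,\vz)<V(q,\vz)$, so that $W(p,\vz)<b$. Suppose that $\alpha$ does not count at some $\vz'\in Y_{-i}$. Lemmas~\ref{lem:wall}(c) and~\ref{lem:box} give $c\in C$ with $a<W(q,\vz')\le c\le W(p,\vz)<b$, which is impossible. So $\alpha$ counts throughout $Y_{-i}$, and we are done if $b=\infty$.

If $b<\infty$, then $p<\ell_i(b)$. Otherwise we could take $\vz'\ge\vl_{-i}(b)$ with equality at a positive floor, and welfare would be $b$ at both ends of the step. Hence $W(p,\vz')<b$ for all $\vz'$, and the claim follows.

\Claim For every group $A$ and all $\vx_A,\vy_A\in Y_A$, the sign of $V(\vx_A,\vz)-V(\vy_A,\vz)$ does not depend on $\vz\in Y_{-A}$.

We use induction on the number of coordinates in which $\vx_A$ and $\vy_A$ differ. If $\vx_A\ge\vy_A$ or $\vx_A\le\vy_A$, apply the first claim one coordinate at a time. Otherwise, choose $i,j\in A$ with $x_i>y_i$ and $x_j<y_j$. Consider the path of two segments from $(y_i,x_j)$ through $(y_i,y_j)$ to $(x_i,y_j)$.

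By separability, each point of the path is weakly worse than $(x_i,x_j)$ for all utilities of the other agents, or weakly better for all such utilities. These two subsets of the path are closed. The first contains the initial point and the second contains the final point, so they intersect. Replace $(x_i,x_j)$ by a point of the intersection. This leaves $V(\vx_A,\vz)$ unchanged for every $\vz$, and makes $\vx_A$ agree with $\vy_A$ in an additional coordinate. The claim follows.

\medskip
We can now apply the theorem of \citet{debreu}; see also \citet[Theorem III.4.1]{wakker}. It states that if a continuous function $V$ on a product of intervals has the property in the second claim and depends on at least three coordinates, then there are continuous functions $u_i$ such that $V$ and $\sum_iu_i(x_i)$ induce the same ordering. Our $V$ depends on the coordinate of each agent who matters at a level $v\in T$. Indeed, if $W(s,\vz)<v<W(t,\vz)$, we can raise $s$ until $a<W(s,\vz)<v$. By plurality, we obtain continuous functions $u_i^T$ whose sum $U^T$ orders $Y$ as $V$ does. They are nondecreasing by monotonicity. It remains to check (T1)--(T3).

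\medskip\noindent\textbf{(T1):}
Since $t\one\ge\vl(c)$ if and only if $t\ge c$, we have $\max_i\ell_i(c)=c$. For $c<c'$, the inclusion $\{W\ge c'\}\subseteq\{W>c\}$ gives both monotonicity statements. If $c_k\uparrow c$ in $C$, every profile above $\lim\vl(c_k)$ has welfare at least $c$, so $\lim\vl(c_k)\ge\vl(c)$. If $c_k\downarrow c$, every $\vx\gg\vl(c)$ satisfies $\vx\ge\vl(c_k)$ for large $k$, so $\lim\vl(c_k)\le\vl(c)$. Since $\vl$ is nondecreasing, it is continuous.

\medskip\noindent\textbf{(T2):}
Suppose that $\ell_i(a)>0$ and that $u_i^T$ has a finite limit there. Some other $u_j^T$ is nonconstant. So we can choose $\vz,\vz'\in Y_{-i}$ and $s$ close to $\ell_i(a)$ such that $U^T(t,\vz)>U^T(s,\vz')$ for all $t>\ell_i(a)$. Then $W(t,\vz)>V(s,\vz')>a$ for all such $t$. But $W(t,\vz)\to a$ as $t\downarrow\ell_i(a)$, a contradiction.

\medskip\noindent\textbf{(T3):}
Let $b<\infty$. Then $U^T$ attains its maximum exactly on $\{\vx\ge\vl(b)\}$, so $u_i^T$ is constant from $\ell_i(b)$ on. Suppose that $u_i^T(p)=u_i^T(q)$ with $p<q\le\ell_i(b)$. Take $\vz'\gg\vz\gg\vl_{-i}(b)$. Then $V(q,\vz')=V(p,\vz)<b$, contrary to monotonicity. Now let $b=\infty$. If every $u_i^T$ were constant on some interval, $W$ would be constant on an open box. This also contradicts monotonicity.

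\medskip
We have constructed a tier system $\cT$ with $K(v)=\{W\ge v\}$ for every $v$. Hence $W=W_\cT$.

\subsubsection{Necessity}

A tiered ordering satisfies the three axioms by Theorem~\ref{thm:welldef}, and duality preserves them.

\subsection{Proof of Theorem~\ref{thm:risk}}

If $\succeq$ has a coherent extension, then it or its dual is tiered, by Lemma~\ref{lem:coin} and Theorem~\ref{thm:main}. Taking reciprocals and reversing the relation matches the coherent extensions of an ordering with those of its dual. So, by Lemma~\ref{lem:exist}, it remains to prove uniqueness when $W=W_\cT$ represents $\succeq$.

Let $\succeq^*$ be a coherent extension. We show that $L\sim^*W^*(L)\one$ for each $L=(\vx^1,\dots,\vx^m)$. This determines $\succeq^*$. Two operations preserve indifference. We may \emph{replace} an entry by an indifferent profile, and we may \emph{exchange} one agent's utilities between two entries.

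Suppose first that $w(L)=c\in C$. By plurality, there are distinct agents $i,j$ with positive floors at $c$. Replace an entry of welfare $c$ by a profile above $\vl(c)$ in which both $i$ and $j$ are at their floors. Exchange $i$'s utilities between this entry and any other. Both entries now lie above $\vl(c)$ with one floor binding, so both have welfare $c$. Repeating, we obtain $L\sim^*c\one$.

Now suppose that $w(L)\in T=(a,b)$. By plurality, at least two of the $u_j^T$ are nonconstant. Let $u_i^T$ be one of them. For $\vx\gg\vl(a)$, write
\[
\xi=u_i^T(x_i),\qquad\eta=\sum_{j\ne i}u_j^T(x_j).
\]
The pair $(\xi,\eta)$ ranges over a product $R_1\times R_2$ of nondegenerate intervals. Call $\xi+\eta$ the \emph{score} of $\vx$. The scores of profiles with welfare in $T$ form the open interval
\[
J=\operatorname{int}(R_1+R_2)=\operatorname{int}R_1+\operatorname{int}R_2.
\]
The only other possible score is $\max U^T$, when $b<\infty$. Profiles with the same score in $J$ are indifferent. The operations below preserve the mean score $\bar t$, and all exchanges are of agent $i$'s utilities.

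First, we move all scores into $J$. Replace an entry whose score is in $J$ by one with the same score and with $(\xi,\eta)$ interior. After an exchange with any other entry, neither score is maximal, so both lie in $J$. Repeat as needed.

Second, we bring the scores close together. Let $t_-<t_+$ be the extreme scores; if they coincide, there is nothing to do. Write $t_-=\xi_-+\eta_-$ with both terms interior. Since $t_+<\sup R_1+\sup R_2$, we can write $t_+=\xi_++\eta_+$ with $\xi_+>\xi_-$ and $\eta_+>\eta_-$. Let $\la=(\xi_+-\xi_-)/(t_+-t_-)\in(0,1)$. Each score $t\in[t_-,t_+]$ is realized by the pair
\[
\bigl(\xi_-+\la(t-t_-),\ \eta_-+(1-\la)(t-t_-)\bigr).
\]
With these realizations, an exchange turns scores $t,t'$ into $\la t'+(1-\la)t$ and $\la t+(1-\la)t'$. It reduces the sum of squared scores by $2\la(1-\la)(t-t')^2$. Keep $\la$ fixed, and apply this operation repeatedly to the current highest and lowest scores. The total reduction is bounded, so after finitely many operations all scores $t_r$ are as close to $\bar t$ as we wish.

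Third, we make the scores equal. Write $\bar t=\xi_0+\eta_0$ with both terms interior. For $r=1,\dots,m-1$ in turn, realize the current scores of entries $r$ and $r+1$ by
\[
(\xi_0+t_r-\bar t,\ \eta_0)\qquad\text{and}\qquad(\xi_0,\ \eta_0+t_{r+1}-\bar t),
\]
and exchange. The new scores are $\bar t$ and $t_r+t_{r+1}-\bar t$. All these realizations are feasible if $\sum_r|t_r-\bar t|$ is small at the start. At the end every score is $\bar t$. By \eqref{eq:risk}, $L\sim^*W^*(L)\one$.

\subsection{Proof of Lemma~\ref{lem:standard}}

Let $\succeq$ be standard, and fix $c>0$. Move from $c\one$ to $2c\one$ one coordinate at a time. Some step takes welfare from $c$ to a higher level. Scaling both ends of that step down slightly shows that some agent matters at $c$. By anonymity, all agents do. So Theorem~\ref{thm:main} gives a tier system, in which $C$ is the set of Rawlsian levels.

Anonymity implies $\vl(c)=c\one$. In each tier, permuting the arguments of $U^T$ does not change the ordering that it induces. Summing over all permutations, we may give every agent the function $u^T=\sum_iu_i^T$. Two profiles that differ by a transposition are indifferent, so their midpoint is weakly better by convexity. Hence $2u^T(\frac{s+t}2)\ge u^T(s)+u^T(t)$ for $s,t>a$, and $u^T$ is concave.

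The converse follows from Theorem~\ref{thm:welldef}, together with \eqref{eq:floors} and \eqref{eq:sign}.

\subsection{Proof of Propositions~\ref{prop:inc} and~\ref{prop:dec}}

Let $\succeq$ be standard and satisfy increasing inequality aversion. Take $c\in C$ and $c'>c$. If $\vx\succ c'\one$, then $(c/c')\vx\succ c\one$, so $\vx\gg c'\one$. Thus $c'$ is Rawlsian. It follows that $C=\{c>0:c\ge\tau\}$ for some $\tau\in[0,\infty]$. Lemma~\ref{lem:standard} gives the formula in Proposition~\ref{prop:inc}. It also shows that every such formula with concave $u$ defines a standard ordering.

It remains to see when the formula satisfies the axiom, which says that $W(\vx)\le W(\la\vx)/\la$ for $0<\la<1$. Restricted to $\vx\le\tau\one$, this compares the quasi-arithmetic means generated by $u(t)$ and $u(\la t)$. Define $\varphi$ by $u(t)=\varphi(u(\la t))$. The comparison reads $\frac1n\sum_i\varphi(s_i)\le\varphi(\frac1n\sum_is_i)$, where $s_i=u(\la x_i)$. As $\varphi$ is continuous, this holds for all such $\vx$ if and only if $\varphi$ is concave \citep[Chapter III]{hlp}.

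The inequality then extends to all profiles. If $\min_ix_i<\tau$, then $W(\vx)=W(\vx\wedge\tau\one)\le W(\la\vx)/\la$. Otherwise, $W(\vx)=\min_ix_i\le W(\la\vx)/\la$.

For Proposition~\ref{prop:dec}, the first argument with $c'<c$ gives $C=\{c>0:c\le\tau\}$. Lemma~\ref{lem:standard} and (T2) give the formula. The same comparison of means, now with $\la>1$, applies when $\vx\gg\tau\one$. At all other profiles $W(\vx)=\min_ix_i\le W(\la\vx)/\la$.

\subsection{Proof of Proposition~\ref{prop:mix}}

Both orderings satisfy the axioms. Conversely, take the representation in Lemma~\ref{lem:standard}. If there is no tier, it is maximin. Otherwise, fix a tier $T=(a,b)$. The concave function $u^T$ has a positive derivative at a dense set of points $v\in T$. If $W(\vx)=v$ for such a $v$, mixing invariance gives
\[
\sum_iu^T\bigl(v+\theta(x_i-v)\bigr)=nu^T(v),\qquad0<\theta<1.
\]
Differentiating at $\theta=0$ yields $\frac1n\sum_ix_i=v$. The map $\la\mapsto W(\la\vx)$ is continuous and strictly increasing. So, by density, $W(\vx)=\frac1n\sum_ix_i$ whenever $W(\vx)\in T$.

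For $t\in T$ and $M>t$, the profile $(t,M,\dots,M)$ has welfare in $T$. Letting $M\to\infty$ shows that $b=\infty$. If $a>0$, then as $t\downarrow a$ the welfare of this profile tends to $a$, while its mean does not. So $T=(0,\infty)$, and the ordering is utilitarian.

\subsection{Proof of Proposition~\ref{prop:finite}}

No additive function agrees with both strict preferences in a violation of separability. So the condition on finite sets implies separability, and Theorem~\ref{thm:main} applies.

For the converse we use the linear-inequality method of \citet{scott}. Let $D_i$ be the set of utilities that agent $i$ receives in $D$. We seek numbers $\delta_{it}>0$, for $t\in D_i$, such that the functions $g_i(s)=\sum_{t\le s}\delta_{it}$ on $D_i$ satisfy the required inequalities. Piecewise linear extension then completes the proof.

This is a finite system of strict homogeneous linear inequalities with integer coefficients. If it has no solution, Gordan's theorem gives a nonzero, nonnegative integer combination of its linear forms that vanishes. So there is a nonempty list of comparisons $\vx^r\succ\vy^r$ in $D$, with repetitions allowed, such that
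\[
\#\{r:x_i^r\ge t\}\le\#\{r:y_i^r\ge t\}\qquad\text{for all }i\text{ and }t\in D_i.
\]
For each $i$ and $k$, the $k$th smallest of the $y_i^r$ is therefore at least the $k$th smallest of the $x_i^r$. Lower the former to the latter. All the strict preferences survive, and each agent now has the same distribution under the two lists. This contradicts the existence of a coherent extension.

\end{document}
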